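\documentclass[12pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsthm,amsfonts,amsmath,amssymb,a4wide}

\newtheorem{theorem}{Theorem}[section]
\newtheorem*{theoremA}{Theorem A}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{coro}{Corollary}[section]
\newcommand{\Real}{\operatorname{Re}}
\newcommand{\Imag}{\operatorname{Im}}
\newcommand{\D}{\mathbb D}
\numberwithin{equation}{section}

\begin{document}

\subjclass[2020]{11M41, 11M06, 11M26, 11N37}
\title[Euler products with the value distribution of $\zeta(s)$]{Euler products with the value distribution\\ of the Riemann zeta function}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove converse theorems for Dirichlet $L$-functions in which the functional equation is replaced by an upper bound from value distribution theory. They apply to polynomial Euler products $F(s)$ that satisfy the Ramanujan bound and a nondegeneracy condition, and in particular to all Helson zeta functions. If $F(s)$ is meromorphic of finite order, has finitely many poles, and takes some value at most $\frac r\pi\log r+O(r)$ times in $|s|\le r$, then it is a vertical translate of a Dirichlet $L$-function. Suppose instead that $F(s)$ continues with polynomial growth to a line $\Real s=\alpha$, $0<\alpha<1/2$, on which its mean square is of no larger order than that of $\zeta(s)$. Then it is such a translate multiplied by a series $\sum g(n)n^{-s}$ with $\sum|g(n)|^2n^{-2\alpha}<\infty$, and this series has no zeros in $\Real s\ge\alpha+1/2$. The Riemann hypothesis therefore passes from the Dirichlet $L$-functions to every such Euler product that is as small as $\zeta(s)$ throughout the critical strip. On the generalized Riemann hypothesis, explicit Helson zeta functions with a single zero off the critical line show that the abscissa $\alpha+1/2$ is optimal.
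\end{abstract}

\maketitle

\section{Introduction}

\subsection{Background}
Bohr hoped to deduce the Riemann hypothesis from the way $\zeta(s)$ distributes its values. The Euler product makes $\zeta(s)$ almost periodic in a weak sense, and so one zero to the right of the critical line ought to be repeated more often than the density theorems allow. Bagchi \cite{Ba} showed that the Riemann hypothesis is indeed equivalent to a recurrence property of this kind.

The natural test cases for Bohr's idea are the Helson zeta functions
\[ \zeta_\chi(s):=\sum_{n=1}^\infty\chi(n)n^{-s},\]
where $\chi$ is completely multiplicative and $|\chi(n)|=1$ for all $n$. Helson \cite{H} proved that almost all of them are analytic and zero-free in $\Real s>1/2$. Seip \cite{Se} constructed others that are universal in the sense of Voronin and yet have prescribed zeros to the right of the critical line. He concluded that Bohr's approach is unlikely to succeed unless some further feature of the Dirichlet $L$-functions is brought in. Bochkov and Romanov \cite{BR} and Andersson \cite{An} found still more flexibility. By Andersson's theorem, a Helson zeta function can be meromorphic in the plane and have any zeros and poles in $\Real s<1$ that do not accumulate at a finite point.

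Which feature is it, then, that these examples lack? One answer is the functional equation, which characterizes $\zeta(s)$ by Hamburger's theorem \cite{Ha}, and the translates of the primitive Dirichlet $L$-functions within the Selberg class by a theorem of Kaczorowski and Perelli \cite{KP}. But an exact identity is foreign to Bohr's point of view. One would like to know whether the frequency with which a value is taken, or the average size of the function, can do the same work. Beurling \cite{Be} gave an early characterization without functional equation, in terms of growth and the exact position of the trivial zeros. Dixit and Murty \cite{DM} showed that no degree between $0$ and $1$ occurs when the degree is defined by growth alone. We know of no earlier result that identifies the Euler products growing like $\zeta(s)$, and this is what we do here.

\subsection{Statement of main results}
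We say that
\begin{equation}\label{eq:F}
F(s)=\sum_{n=1}^\infty a(n)n^{-s}=\prod_p\prod_{j=1}^k\big(1-\chi_j(p)p^{-s}\big)^{-1}
\end{equation}
is an \emph{admissible Euler product} if $|\chi_j(p)|\le1$ for all $j$ and $p$, and
\begin{equation}\label{eq:nondeg}
\sum_{p\le x}\frac{|a(p)|^2}{p}\ge\log\log x-O(1).
\end{equation}
The number $k$ is arbitrary. All Helson zeta functions and all Dirichlet $L$-functions are admissible, and Selberg's conjectures predict \eqref{eq:nondeg} for every nonconstant member of his class. We count $\zeta(s)$ as the $L$-function of the primitive character modulo $1$.

By the Riemann--von Mangoldt formula, a Dirichlet $L$-function has $\frac r\pi\log r+O(r)$ zeros in the disc $|s|\le r$. Our first theorem is a converse to that formula.

\begin{theorem}\label{thm:count}
Let $F(s)$ be an admissible Euler product such that $Q(s)F(s)$ is entire of finite order for some nonzero polynomial $Q$. Suppose that, for one complex number $w_0$, the equation $F(s)=w_0$ has at most
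\begin{equation}\label{eq:RvM}
\frac r\pi\log r+O(r)
\end{equation}
solutions in $|s|\le r$, counted with multiplicity, as $r\to\infty$. Then $F(s)=L(s-i\tau,\psi)$ for a Dirichlet character $\psi$ and a real number $\tau$.
\end{theorem}

In particular, the only Helson zeta functions meeting these conditions are the translates $\zeta(s-i\tau)$. The assumption of finite order is needed, since there are entire zero-free Helson zeta functions; see \cite[Cor.~3]{An}, where this fact is attributed to Nazarov. The Davenport--Heilbronn function shows that the Euler product is needed as well.

Theorem~\ref{thm:count} rests on a result that requires information on one vertical line only. We say that $F(s)$ has \emph{polynomial growth in} $\Real s\ge\alpha$ if it continues meromorphically to this closed half-plane, has finitely many poles there, and satisfies $F(\sigma+it)\ll|t|^A$ for some $A$, uniformly for $\sigma\ge\alpha$ and large $|t|$. For every $\alpha<1/2$, the Dirichlet $L$-functions satisfy
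\begin{equation}\label{eq:ms}
\int_{T\le|t|\le2T}|F(\alpha+it)|^2dt\ll T^{2-2\alpha},\qquad T\to\infty.
\end{equation}

\begin{theorem}\label{thm:main}
Let $\alpha<1/2$, and let $F(s)$ be an admissible Euler product that has polynomial growth in $\Real s\ge\alpha$ and satisfies \eqref{eq:ms}. Then there are a primitive Dirichlet character $\psi$ and a real number $\tau$ such that
\begin{itemize}
\item[(i)] $F(s)=L(s-i\tau,\psi)\sum_{n=1}^\infty g(n)n^{-s}$, where $g$ is multiplicative and
\begin{equation}\label{eq:H2}
\sum_{n=1}^\infty|g(n)|^2n^{-2\alpha}<\infty;
\end{equation}
\item[(ii)] if $\alpha>-1/2$, then $F(s)$ and $L(s-i\tau,\psi)$ have the same zeros and poles, with the same multiplicities, in $\Real s\ge\alpha+1/2$.
\end{itemize}
If the hypotheses hold for several values of $\alpha$, then the same $\psi$ and $\tau$ serve for all of them.
\end{theorem}

Condition \eqref{eq:H2} says that $\sum g(n)n^{-\alpha-s}$ belongs to the Hardy space of Dirichlet series of Hedenmalm, Lindqvist, and Seip \cite{HLS}. Letting $\alpha$ decrease to $0$, we obtain an answer to the question raised above. We write GRH for the Riemann hypothesis for all Dirichlet $L$-functions.

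\begin{coro}\label{cor:RH}
Let $F(s)$ be an admissible Euler product that satisfies the hypotheses of Theorem~\ref{thm:main} for every $\alpha$ in $(0,1/2)$. Then $F(s)$ has the same zeros and poles in $\Real s>1/2$ as a vertical translate of a Dirichlet $L$-function. On GRH, it has no zeros there.
\end{coro}

A proof of GRH was recently announced by Alp\"oge in the form of a formalization \cite{Al}; see the account in \cite{So}. We keep GRH as an explicit hypothesis. It is used only in the last sentence of Corollary~\ref{cor:RH} and in the next theorem, which shows that the half-plane in (ii) cannot be enlarged for any $\alpha$ in $(0,1/2)$.

\begin{theorem}\label{thm:sharp}
Assume GRH, and let $\rho=\beta+i\gamma$ with $1/2<\beta<1$. There is a Helson zeta function $\zeta_\chi(s)$, analytic in $\Real s>\beta-1/2$, such that
\begin{itemize}
\item[(i)] $\rho$ is a simple zero of $\zeta_\chi(s)$, and all its other zeros in $\Real s>\beta-1/2$ lie on the critical line;
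\item[(ii)] $\zeta_\chi(s)$ satisfies the hypotheses of Theorem~\ref{thm:main} whenever $\beta-1/2<\alpha<1/2$;
\item[(iii)] $\zeta_\chi(s)$ satisfies the Lindel\"of hypothesis and is universal in the sense of Voronin in $1/2<\Real s<1$.
\end{itemize}
\end{theorem}

The example is explicit. Apart from one prime, we take
\begin{equation}\label{eq:blaschke}
\chi(p):=\frac{\psi(p)-p^{\rho-1}}{1-p^{\overline\rho-1}\psi(p)},
\end{equation}
where $\psi$ is a Dirichlet character of sufficiently large order.

To the right of the critical line, almost every Helson zeta function has bounded mean squares \cite{HLS}, so bounds on those lines cannot detect a Dirichlet character. Our last theorem shows that the change occurs on the critical line itself, where the mean square formula of Hardy, Littlewood, and Ingham is already enough.

\begin{theorem}\label{thm:critical}
Let $\zeta_\chi(s)$ be a Helson zeta function that has polynomial growth in $\Real s\ge1/2$, and suppose that for some $T_0$,
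\begin{equation}\label{eq:HL}
\int_{T_0\le|t|\le T}|\zeta_\chi(1/2+it)|^2dt=2T\log T+O(T).
\end{equation}
Then $\sum_p|\chi(p)-\psi(p)p^{i\tau}|^2/p<\infty$ for a primitive Dirichlet character $\psi$ and a real number $\tau$.
\end{theorem}

All our arguments depend on the exact order of magnitude in the hypotheses. They give nothing if a factor $T^\varepsilon$ is lost in \eqref{eq:ms}.

\subsection{Outline of the paper}
Section~\ref{sec:prelim} collects facts about multiplicative functions. The deepest of these is Tao's theorem on logarithmically averaged correlations \cite{T1}. In Section~\ref{sec:short}, we turn the mean square hypotheses into an inequality for sums of $a(n)$ over intervals of bounded length.

We use this inequality twice. In Section~\ref{sec:char}, it forces a correlation between $a(n)$ and $a(n+h)$ for some $h$, from which we obtain $\psi$ and $\tau$. The scheme of that section comes from Tao's solution of the Erd\H os discrepancy problem \cite{T2} and its development by Klurman \cite{Kl} and by Klurman and Mangerel \cite{KM}. The hypothesis there is that the partial sums of a bounded function are bounded. We have neither bound, and must first show that $|a(p)|$ is usually close to $1$.

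In Section~\ref{sec:main}, we test the same inequality against rational frequencies, in the spirit of Daboussi and Delange \cite{DD}. This improves the weak information on $a(p)$ from Section~\ref{sec:char} by a power of $p$ and proves Theorem~\ref{thm:main}. Distances between multiplicative functions with such power weights were introduced by Jung and Lemke Oliver \cite{JL}, who used them in the opposite direction, to deduce cancellation in partial sums.

In Section~\ref{sec:count}, we show that the count \eqref{eq:RvM} implies a mean square bound on every line $\Real s=\alpha\le0$, and we deduce Theorem~\ref{thm:count}. The example \eqref{eq:blaschke} is analyzed in Section~\ref{sec:sharp}.

\section{Preliminaries on multiplicative functions}\label{sec:prelim}

We write $s=\sigma+it$ and $e(x):=e^{2\pi ix}$. As usual, $d_k$ is the $k$-fold divisor function, and $v_p(n)$ is the exponent of $p$ in $n$. Implied constants may depend on $F$ and $\alpha$ throughout. For a multiplicative function $r$ with $|r|\le d_k$, we set
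\[ m_r(x):=\exp\sum_{p\le x}\frac{|r(p)|^2-1}{p}.\]
By Mertens's theorem,
\begin{equation}\label{eq:slow}
\frac{\log x}{\log X}\ll\frac{m_r(X)}{m_r(x)}\ll\Big(\frac{\log X}{\log x}\Big)^{k^2},\qquad2\le x\le X,
\end{equation}
and $m_r(Bx)\sim m_r(x)$ for fixed $B$ as $x\to\infty$. The coefficients of \eqref{eq:F} satisfy $|a|\le d_k$. We abbreviate $m:=m_a$, so that \eqref{eq:nondeg} reads $m(x)\gg1$.

\begin{lemma}\label{lem:sieve}
Let $r$ be multiplicative with $0\le r\le d_k$. Let $h\ge1$ and $x\ge2$, and set $\Sigma:=\sum_{p\le x}(r(p)-1)/p$. Then
\[ \sum_{n\le x}r(n)\ll_kxe^{\Sigma},\qquad\sum_{n\le x}r(n)r(n+h)\ll_{k,h}xe^{2\Sigma},\qquad\sum_{n\le x}\frac{r(n)}n\gg_ke^\Sigma\log x.\]
\end{lemma}

\begin{proof}
The first bound is a special case of Shiu's theorem \cite{Sh}. The second is a special case of the theorem of Nair and Tenenbaum \cite{NT}; see also \cite{Hen}, where fixed prime divisors are allowed. For the third, give the weight $r(n)/n$ to each squarefree $n$ whose prime factors are at most $x^{1/(4k)}$. The total weight is $\asymp e^\Sigma\log x$. The weighted mean of $\log n$ is at most $k\sum_{p\le x^{1/(4k)}}(\log p)/p\le\frac12\log x$, so the integers $n\le x$ carry at least half of the weight.
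\end{proof}

Since $d_k^2\le d_{k^2}$, the lemma applies also to $|r|^2$ and $|r|^4$ when $|r|\le d_k$. In particular,
\begin{equation}\label{eq:asize}
\sum_{n\le x}|a(n)|^2\ll x\,m(x)\qquad\text{and}\qquad\sum_{n\le x}\frac{|a(n)|^2}n\gg m(x)\log x.
\end{equation}

The next lemma is a familiar consequence of the Tur\'an--Kubilius inequality. We include the proof because our functions are unbounded.

\begin{lemma}\label{lem:conc}
Let $r$ be multiplicative with $|r|\le d_k$ and $\sum_p|r(p)-1|^2/p<\infty$. For $x\ge y\ge2$, set
\[ r_y(n):=\prod_{p\le y}r\big(p^{v_p(n)}\big),\qquad\lambda(y,x):=\exp\sum_{y<p\le x}\frac{r(p)-1}p.\]
Then, uniformly in $x$ and $y$,
\begin{equation}\label{eq:lambda}
|\lambda(y,x)|^2\asymp\frac{m_r(x)}{m_r(y)}\qquad\text{and}\qquad\sum_{n\le x}|r_y(n)|^4\ll x\,m_r(y)^2.
\end{equation}
Moreover, for every $\varepsilon>0$ and all sufficiently large $y$,
\begin{equation}\label{eq:conc}
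\sum_{n\le x}|r(n)-\lambda(y,x)r_y(n)|^2\le\varepsilon\,x\,m_r(x),\qquad x\ge y.
\end{equation}
\end{lemma}

\begin{proof}
We use the identities
\[ 2\Real(z-1)=|z|^2-1-|z-1|^2\quad\text{and}\quad|z|^4-1=2(|z|^2-1)+(|z|^2-1)^2\]
with $z=r(p)$. Together with Lemma~\ref{lem:sieve}, they give \eqref{eq:lambda} and
\begin{equation}\label{eq:fourth}
\sum_{n\le x}\big(|r(n)|^4+|\lambda(y,x)r_y(n)|^4\big)\ll x\,m_r(x)^2.
\end{equation}
Let $\eta:=1/y+\sum_{p>y}|r(p)-1|^2/p$, which is small when $y$ is large, and put
\[ U(n):=\sum_{p|n,\ p>y}(r(p)-1)-\sum_{y<p\le x}\frac{r(p)-1}p,\qquad V(n):=\sum_{p|n,\ p>y}|r(p)-1|^2.\]
Plainly $\sum_{n\le x}V(n)\le\eta x$, and $\sum_{n\le x}|U(n)|^2\ll\eta x$ by the Tur\'an--Kubilius inequality. Hence all but $O(\eta^{1/3}x)$ integers $n\le x$ satisfy $|U(n)|\le\eta^{1/3}$ and $V(n)\le\eta^{2/3}$ and have no repeated prime factor exceeding $y$. For these integers,
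\[ r(n)=r_y(n)\prod_{p|n,\ p>y}r(p)=\lambda(y,x)r_y(n)e^{U(n)+O(V(n))}=\lambda(y,x)r_y(n)\big(1+O(\eta^{1/3})\big).\]
We apply the Cauchy--Schwarz inequality and \eqref{eq:fourth} to these integers and to the exceptional ones separately. This shows that the sum in \eqref{eq:conc} is $O(\eta^{1/6}x\,m_r(x))$.
\end{proof}

For multiplicative functions bounded by $1$, we use the distance
\[ \D(u_1,u_2;X):=\Big(\sum_{p\le X}\frac{1-\Real u_1(p)\overline{u_2(p)}}p\Big)^{1/2}\]
of Granville and Soundararajan, which satisfies the triangle inequality \cite{GS}. The following is a special case of \cite[Thm.~1.3]{T1}.

\begin{theoremA}[Tao]
Let $N,b,h$ be positive integers and $\eta>0$. For every sufficiently large $A$, the following holds. If $X\ge\omega\ge A$, if $u$ is multiplicative with $|u|\le1$, and if
\[ \Big|\sum_{X/\omega<j\le X}\frac{u(Nj+b+h)\overline{u(Nj+b)}}j\Big|>\eta\log\omega,\]
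then $\D(u,\xi(n)n^{it};X)^2\le A$ for a Dirichlet character $\xi$ of modulus at most $A$ and a real number $t$ with $|t|\le AX$.
\end{theoremA}

Here $\xi$ and $t$ depend on $X$. The dependence disappears when the conclusion holds at all scales, by a known argument (compare \cite{Kl}).

\begin{lemma}\label{lem:fixed}
Let $u$ be multiplicative with $|u|=1$. Suppose that the conclusion of Theorem~A holds for a fixed $A$ and all large $X$. Then $\sum_p|u(p)-\psi(p)p^{i\tau}|^2/p<\infty$ for a primitive character $\psi$ and a real number $\tau$.
\end{lemma}

\begin{proof}
Let $\xi_j$ and $t_j$ correspond to $X_j:=2^{2^j}$. After increasing $A$, we may assume that $\xi_j$ is primitive. The triangle inequality gives $\D(\xi_j(n)n^{it_j},\xi_{j+1}(n)n^{it_{j+1}};X_j)\ll1$, which means that
\[ \big|L\big(1+1/\log X_j+i(t_{j+1}-t_j),\,\xi_j\overline{\xi_{j+1}}\big)\big|\gg\log X_j.\]
Only finitely many characters occur, and $|t_{j+1}-t_j|\le2AX_j^2$. The Vinogradov--Korobov bound states that $L(\sigma+it,\xi)\ll_\xi(\log|t|)^{2/3}$ for $\sigma\ge1$ and $|t|\ge2$. It forces $|t_{j+1}-t_j|\le2$ for large $j$. In this range, an $L$-function can be large only near a pole. Hence $\xi_{j+1}=\xi_j$ and $t_{j+1}-t_j\ll1/\log X_j$ for large $j$. So $\xi_j$ is eventually a fixed character $\psi$, and $t_j=\tau+O(1/\log X_j)$ for some $\tau$. It follows that $\D(u,\psi(n)n^{i\tau};X_j)$ is bounded as $j\to\infty$.
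\end{proof}

\section{From mean squares to short sums}\label{sec:short}

Let $F(s)$ be an admissible Euler product. Given a nonzero real function $\phi$ in $C_c^\infty(-1,1)$, we set
\[ A(x,H):=\sum_{n=1}^\infty a(n)\,\phi\Big(\frac{n-x}H\Big).\]
For $\alpha\le1/2$, we say that $F(s)$ has \emph{property} $(\mathrm S_\alpha)$ if $\phi$ and a constant $C_0$ can be chosen so that, for every $B>1$,
\begin{equation}\label{eq:S}
\int_1^B|A(TH,H)|^2H^{-2\alpha}\,\frac{dH}H\le C_0\,m(T)\qquad\text{for all sufficiently large }T.
\end{equation}
It is essential that $C_0$ be independent of $B$. Clearly $(\mathrm S_\alpha)$ implies $(\mathrm S_{1/2})$.

\begin{lemma}\label{lem:short}
\begin{itemize}
\item[(a)] Let $\alpha<1/2$, and let $F(s)$ be an admissible Euler product that has polynomial growth in $\Real s\ge\alpha$ and satisfies
\begin{equation}\label{eq:msm}
\int_{T\le|t|\le2T}|F(\alpha+it)|^2dt\ll T^{2-2\alpha}m(T),\qquad T\to\infty.
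\end{equation}
Then $F(s)$ has property $(\mathrm S_\alpha)$.
\item[(b)] A Helson zeta function as in Theorem~\ref{thm:critical} has property $(\mathrm S_{1/2})$.
\end{itemize}
\end{lemma}

Since $m(T)\gg1$, condition \eqref{eq:msm} follows from \eqref{eq:ms}. We will need the additional factor $m(T)$ in Section~\ref{sec:count}.

\begin{proof}
In case (b), we put $F:=\zeta_\chi$ and $\alpha:=1/2$. Let $Q$ be a monic polynomial, of degree $\ell$, such that $Q(s)F(s)$ is analytic in $\Real s\ge\alpha$. Fix a nonzero real $\phi_0$ in $C_c^\infty(-1,1)$, and set
\[ \phi_T:=T^{-\ell}Q\Big(-T\frac d{du}\Big)\phi_0,\qquad\phi:=(-1)^\ell\phi_0^{(\ell)},\qquad\Phi(z):=\int\phi_0(u)e^{zu}du.\]
Then $\phi\ne0$, and $\phi_T-\phi$ and each of its derivatives are $O(1/T)$. Let
\[ S_T(x):=\sum_na(n)\,\phi_T\big(T\log(n/x)\big).\]
For $\Real s>1$, integration by parts gives
\[ \int_0^\infty S_T(x)x^{-s}\frac{dx}x=\frac{F(s)}T\int\phi_T(u)e^{su/T}du=T^{-1-\ell}Q(s)F(s)\Phi(s/T).\]
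The right-hand side is analytic in $\Real s\ge\alpha$, and $\Phi(s/T)\ll_J(1+|t|/T)^{-J}$ in vertical strips for every $J$. We may therefore invert the Mellin transform, move the line of integration to $\Real s=\alpha$, and apply Plancherel's theorem. The result is
\begin{equation}\label{eq:planch}
\int_0^\infty|S_T(x)|^2x^{-2\alpha}\frac{dx}x=\frac1{2\pi T^{2+2\ell}}\int_{-\infty}^\infty\Big|(QF)(\alpha+it)\,\Phi\Big(\frac{\alpha+it}T\Big)\Big|^2dt.
\end{equation}
We claim that in both cases,
\begin{equation}\label{eq:ST}
\int_T^\infty|S_T(x)|^2x^{-2\alpha}\frac{dx}x\ll T^{-2\alpha}m(T).
\end{equation}

In case (a), we sum \eqref{eq:msm} dyadically, using \eqref{eq:slow}, to get
\[ \int_{-U}^U|(QF)(\alpha+it)|^2dt\ll U^{2\ell+2-2\alpha}m(U),\qquad U\ge2.\]
By the decay of $\Phi$ and \eqref{eq:slow}, the right-hand side of \eqref{eq:planch} is then $O(T^{-2\alpha}m(T))$.

In case (b), we have $m=1$. The function $W(v):=|\int\phi(u)e^{ivu}du|^2$ is even, and $\int_0^\infty W(v)dv=\pi\|\phi\|_2^2$. For $s=1/2+it$,
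\[ T^{-2\ell}|Q(s)\Phi(s/T)|^2=W(t/T)+O\big(T^{-1}(1+|t|/T)^{-3}\big).\]
We insert this into \eqref{eq:planch} for $|t|\ge T_0$ and integrate by parts, using \eqref{eq:HL}. The range $|t|\le T_0$ contributes $O(T^{-2})$, and we obtain
\[ \int_0^\infty|S_T(x)|^2\frac{dx}{x^2}=\frac{\|\phi\|_2^2\log T+O(1)}T.\]
If $T$ is large and $n\le T/4$, then the $n$th term of $S_T(x)$ is supported in $x\le T$, and its support meets that of no other term. It contributes $(\|\phi\|_2^2+O(1/T))/(nT)$ to the last integral, because $|a(n)|=1$. These terms account for the whole main term, and \eqref{eq:ST} follows.

Finally, let $1\le H\le B$ and $x=TH$, with $T$ large. Only integers with $|n-x|\le2H$ occur in $S_T(x)$ or $A(x,H)$, and for these $T\log(n/x)=(n-x)/H+O(1/T)$. Since $a(n)\ll n^{1/2}$, we get $S_T(TH)=A(TH,H)+O_B(T^{-1/2})$. The substitution $x=TH$ in \eqref{eq:ST} now gives \eqref{eq:S}.
\end{proof}

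\section{First step of the proofs: finding the character}\label{sec:char}

The aim of this section is the following lemma. Along with Lemma~\ref{lem:short}(b), it proves Theorem~\ref{thm:critical}.

\begin{lemma}\label{lem:char}
If an admissible Euler product has property $(\mathrm S_{1/2})$, then there are a primitive character $\psi$ and a real number $\tau$ such that
\begin{equation}\label{eq:pret}
\sum_p\frac{|a(p)-\psi(p)p^{i\tau}|^2}p<\infty.
\end{equation}
\end{lemma}

\subsection{A correlation between nearby coefficients}
Set
\[ R_h(X):=\sum_{n\le X}\frac{a(n+h)\overline{a(n)}}n,\qquad I(X):=\int_1^Xm(T)\frac{dT}T.\]
We claim that for every $K>0$, there are $B>1$ and $\delta>0$ such that, for all large $X$,
\begin{equation}\label{eq:corr}
I(X)\le K\,m(X)\log X\quad\text{implies}\quad\max_{1\le h\le2B}|R_h(X)|\ge\delta\,m(X)\log X.
\end{equation}
To see this, we integrate \eqref{eq:S}, with $\alpha=1/2$, against $dT/T$. This gives
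\begin{equation}\label{eq:avg}
\int_1^B\int_H^{HX}|A(x,H)|^2\frac{dx}x\,\frac{dH}{H^2}\le C_0I(X)+O_B(1).
\end{equation}
The function $\Psi(v):=\int\phi(u+v)\phi(u)du$ is supported in $[-2,2]$ and satisfies $|\Psi(v)|\le\Psi(0)$, with $\Psi(0)>0$. For $1\le H\le B$ and $2B<n\le X-B$,
\[ \int_H^{HX}\phi\Big(\frac{n+h-x}H\Big)\phi\Big(\frac{n-x}H\Big)\frac{dx}x=\frac Hn\Psi\Big(\frac hH\Big)+O_B(n^{-2}).\]
We expand the square in \eqref{eq:avg} and estimate the remaining $n$ by \eqref{eq:asize}. The inner integral is then seen to be
\[ H\Psi(0)R_0(X)+2H\Real\sum_{1\le h\le2B}\Psi(h/H)R_h(X)+O_B(m(X)).\]
Hence
\[ \Psi(0)(\log B)\Big(R_0(X)-2\sum_{1\le h\le2B}|R_h(X)|\Big)\le C_0I(X)+O_B(m(X)).\]
Since $R_0(X)\gg m(X)\log X$ by \eqref{eq:asize}, we get \eqref{eq:corr} by choosing $B$ large in terms of $K$.

\subsection{The moduli of the coefficients}
We show next that
\begin{equation}\label{eq:moduli}
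E(x):=\sum_{p\le x}\frac{(|a(p)|-1)^2}p\quad\text{is bounded}.
\end{equation}
Lemma~\ref{lem:sieve} gives $\sum_{n\le x}|a(n)a(n+h)|\ll_hx\,m(x)e^{-E(x)}$. If $E(x)\to\infty$, then partial summation yields
\begin{equation}\label{eq:small}
R_h(X)=O_h(m(X))+o(I(X))
\end{equation}
for each $h\ge1$, because $I(X)\to\infty$. Now $m(x)\sqrt{\log x}\to\infty$, so there are arbitrarily large $X$ such that $m(x)\sqrt{\log x}\le2m(X)\sqrt{\log X}$ for $1\le x\le X$. For these $X$, we have $I(X)\le4m(X)\log X$, and then \eqref{eq:small} contradicts \eqref{eq:corr}. This proves \eqref{eq:moduli}.

By the Cauchy--Schwarz inequality,
\begin{equation}\label{eq:CS}
\sum_{x<p\le X}\frac{\big||a(p)|-1\big|}p\le\big(E(\infty)-E(x)\big)^{1/2}\Big(\sum_{x<p\le X}\frac1p\Big)^{1/2}.
\end{equation}
Since $|a(p)|\le k$, it follows that
\begin{equation}\label{eq:mreg}
m(x)\ll m(X)\Big(\frac{\log X}{\log x}\Big)^{1/2},\qquad1<x\le X.
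\end{equation}
Thus $I(X)\ll m(X)\log X$, and the conclusion of \eqref{eq:corr} holds for \emph{all} large $X$, with fixed $B$ and $\delta$.

\subsection{The arguments of the coefficients}
We write $a(n)=u(n)|a(n)|$, where $u$ is multiplicative and $|u|=1$. Let $0<\varepsilon<1/2$. By \eqref{eq:moduli}, Lemma~\ref{lem:conc} applies to $r:=|a|$, and we fix $y$ so that \eqref{eq:conc} holds. Put $P(n):=r_y(n)$ if $v_p(n)<J$ for every $p\le y$, and $P(n):=0$ otherwise. This function has period $N:=\prod_{p\le y}p^J$. If $J$ is large enough, then the Cauchy--Schwarz inequality and \eqref{eq:lambda} allow us to replace $r_y$ by $P$ in \eqref{eq:conc}, at the cost of replacing $\varepsilon$ by $4\varepsilon$.

Let $\lambda:=\lambda(y,X)$. By \eqref{eq:CS}, we have $\lambda(y,x)\sim\lambda$ and $m(x)\sim m(X)$ uniformly for $X^\varepsilon\le x\le2X$ as $X\to\infty$. So for large $X$,
\[ \sum_{n\le x}\big||a(n)|-\lambda P(n)\big|^2\ll\varepsilon\,x\,m(X),\qquad X^\varepsilon\le x\le2X.\]
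The integers $n\le X^\varepsilon$ contribute $O(\sqrt\varepsilon\,m(X)\log X)$ to $R_h(X)$, by \eqref{eq:asize} and \eqref{eq:mreg}. The Cauchy--Schwarz inequality and partial summation therefore give
\[ R_h(X)=\lambda^2\sum_{X^\varepsilon<n\le X}P(n+h)P(n)\frac{u(n+h)\overline{u(n)}}n+O\big(\sqrt\varepsilon\,m(X)\log X\big)\]
for $1\le h\le2B$ and large $X$, with an implied constant independent of $\varepsilon$.

We fix $\varepsilon$ so small that the error term is at most $\frac\delta2m(X)\log X$. We have $\lambda^2\ll m(X)$ by \eqref{eq:lambda}, and $P$ is now a fixed periodic function. Splitting the sum into residue classes modulo $N$, we find an $\eta>0$ with the following property: for every large $X$, there are $1\le b\le N$ and $1\le h\le2B$ such that
\[ \Big|\sum_{X^\varepsilon<j\le X}\frac{u(Nj+b+h)\overline{u(Nj+b)}}j\Big|>\eta\log X.\]
There are finitely many pairs $(b,h)$, so Theorem~A applies with $\omega=X^{1-\varepsilon}$ and one value of $A$. Lemma~\ref{lem:fixed} gives $\sum_p|u(p)-\psi(p)p^{i\tau}|^2/p<\infty$, and \eqref{eq:pret} follows from this and \eqref{eq:moduli}. The proof of Lemma~\ref{lem:char} is complete.

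\section{Proof of Theorem~\ref{thm:main}}\label{sec:main}

Given $\psi$ and $\tau$ as in \eqref{eq:pret}, we define
\[ G(s):=\frac{F(s)}{L(s-i\tau,\psi)}=\sum_{n=1}^\infty g(n)n^{-s}.\]
Then $g$ is multiplicative, $|g|\le d_{k+1}$, and the Euler factors of $G(s)$ are
\begin{equation}\label{eq:Gp}
G_p(s)=\sum_{v=0}^\infty g(p^v)p^{-vs}=\big(1-\psi(p)p^{i\tau-s}\big)\prod_{j=1}^k\big(1-\chi_j(p)p^{-s}\big)^{-1}.
\end{equation}
In view of Lemma~\ref{lem:short}(a) and Lemma~\ref{lem:char}, part (i) of Theorem~\ref{thm:main} follows from the next lemma. So does the last sentence of the theorem, since \eqref{eq:pret} does not involve $\alpha$.

\begin{lemma}\label{lem:H2}
If an admissible Euler product has property $(\mathrm S_\alpha)$ for some $\alpha<1/2$ and satisfies \eqref{eq:pret}, then \eqref{eq:H2} holds.
\end{lemma}

We prove this lemma in the next two subsections. Replacing $a(n)$ by $a(n)n^{-i\tau}$ changes $|A(TH,H)|$ by $O_B(T^{-1/2})$ for $1\le H\le B$, and so preserves $(\mathrm S_\alpha)$. We may therefore assume that $\tau=0$. Let $q$ be the modulus of $\psi$.

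\subsection{Fourier coefficients at rational frequencies}
For $y\ge\max(q,2)$, let $g_y$ be the restriction of $g$ to the integers with no prime factor exceeding $y$, and let $a_y$ be the Dirichlet convolution $g_y*\psi$. Thus $a_y$ agrees with $a$ at the powers of primes $p\le y$, and with $\psi$ at all other prime powers. For a positive integer $b$ with no prime factor exceeding $y$, we compute
\[ c_y(b):=\lim_{x\to\infty}\frac1x\sum_{n\le x}a_y(n)\,e\Big(\frac n{qb}\Big).\]
The mean value over $j$ of $\psi(j)e(jd/(qb))$ is $0$ unless $b|d$. If $b|d$, it equals $\mathfrak g\,\overline\psi(d/b)/q$, where $\mathfrak g\ne0$ is the Gauss sum of the primitive character $\psi$. Since $\sum_d|g_y(d)|/d<\infty$, dominated convergence gives
\begin{equation}\label{eq:cb}
c_y(b)=\frac{\mathfrak g}q\sum_{b|d}\frac{g_y(d)\overline\psi(d/b)}d=\frac{\mathfrak g}{qb}\prod_{p\le y}\gamma_p\big(v_p(b)\big),\qquad\gamma_p(v):=\sum_{j=0}^\infty\frac{g(p^{v+j})\overline\psi(p^j)}{p^j}.
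\end{equation}
We claim that there is a constant $C_1$ such that, for every finite set $\mathcal B$ of positive integers and all sufficiently large $y$,
\begin{equation}\label{eq:bessel}
\sum_{b\in\mathcal B}|c_y(b)|^2b^{2-2\alpha}\le C_1m(y).
\end{equation}

The Fourier transform $\widehat\phi(v):=\int\phi(u)e(-uv)du$ is entire and not identically zero. We can therefore fix $w$ in $C_c^\infty(1,2)$ with
\[ \int|w(v)|^2\frac{dv}v=1\qquad\text{and}\qquad\kappa:=\int w(v)\widehat\phi(v)v^{1-\alpha}\frac{dv}v\ne0.\]
Let $B:=2q\max\mathcal B$, and define $A_y(x,H)$ like $A(x,H)$, with $a_y$ in place of $a$.

We begin by transferring \eqref{eq:S} to $A_y$. Let $\widetilde\psi$ be the completely multiplicative function that equals $\psi(p)$ for $p\nmid q$ and $1$ for $p|q$. By \eqref{eq:pret}, Lemma~\ref{lem:conc} applies to $r:=a/\widetilde\psi$, and we have $m_r=m$ and $a_y=\widetilde\psi r_y$. Put $\lambda:=\lambda(y,2BT)$. For $1\le H\le B$, the sum $A(TH,H)$ has $O_B(1)$ terms, and a given $n$ occurs in it only for a set of $H$ of measure $O_B(1/T)$. Hence
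\[ \int_1^B|A(TH,H)-\lambda A_y(TH,H)|^2H^{-2\alpha}\frac{dH}H\ll_B\frac1T\sum_{n\le2BT}|a(n)-\lambda a_y(n)|^2.\]
By \eqref{eq:conc}, the left-hand side is at most $C_0m(T)$ if first $y$ and then $T$ are taken large enough. Since $|\lambda|^2\asymp m(2BT)/m(y)\sim m(T)/m(y)$, we infer from \eqref{eq:S} that
\begin{equation}\label{eq:Ay}
\limsup_{T\to\infty}\int_1^B|A_y(TH,H)|^2H^{-2\alpha}\frac{dH}H\ll m(y)
\end{equation}
for large $y$. The implied constant is independent of $B$ and $y$.

For $b$ in $\mathcal B$, we now put $\theta:=1/(qb)$ and
\[ w_{b,T}(H):=w(\theta H)\,e(\theta TH).\]
These functions are supported in $(1,B)$ and have norm $1$ in $L^2(dH/H)$. By the Riemann--Lebesgue lemma, the inner product of any two of them tends to $0$ as $T\to\infty$. Write $\Omega(H):=w(\theta H)H^{-\alpha}$. The substitution $u=n/H-T$, for which $H=n/(T+u)$ and $TH=n-uH$, gives
\begin{align*}
\int\phi\Big(\frac{n-TH}H\Big)\Omega(H)e(\theta TH)\frac{dH}H&=e(\theta n)\int\phi(u)\,\Omega\Big(\frac n{T+u}\Big)e\Big(-\frac{\theta un}{T+u}\Big)\frac{du}{T+u}\\
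&=\frac{e(\theta n)}T\,\Omega\Big(\frac nT\Big)\widehat\phi\Big(\frac{\theta n}T\Big)+O_B(T^{-2}).
\end{align*}
We multiply by $a_y(n)$, sum over $n\le2BT$, and use partial summation. This yields
\[ \lim_{T\to\infty}\int A_y(TH,H)H^{-\alpha}w_{b,T}(H)\frac{dH}H=c_y(b)\int\Omega(H)\widehat\phi(\theta H)dH=\kappa\,c_y(b)(qb)^{1-\alpha}.\]
Bessel's inequality holds for the finite system $(\overline{w_{b,T}})_{b\in\mathcal B}$ up to a factor $1+o(1)$. Together with \eqref{eq:Ay}, it proves \eqref{eq:bessel}.

\subsection{Summation over the frequencies}
For $p\nmid q$, we have $g(p)=a(p)-\psi(p)$, and hence
\[ |\gamma_p(0)|^2=1+\frac{2\Real g(p)\overline{\psi(p)}}p+O(p^{-2})=1+\frac{|a(p)|^2-1-|g(p)|^2}p+O(p^{-2}).\]
Fix $p_0\ge q$ such that $1/2\le|\gamma_p(0)|\le2$ for $p>p_0$. By \eqref{eq:pret},
\begin{equation}\label{eq:prod}
\prod_{p_0<p\le y}|\gamma_p(0)|^2\asymp m(y).
\end{equation}
Let $z>p_0$ and $J\ge1$, and take for $\mathcal B$ the set of divisors of $\prod_{p\le z}p^J$. By \eqref{eq:cb}, the sum in \eqref{eq:bessel} factors over the primes. Dividing by \eqref{eq:prod}, we find that
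\[ \prod_{p\le p_0}\Big(\sum_{v=0}^J|\gamma_p(v)|^2p^{-2\alpha v}\Big)\prod_{p_0<p\le z}\Big(1+\frac14\sum_{v=1}^J|\gamma_p(v)|^2p^{-2\alpha v}\Big)\ll1,\]
uniformly in $z$ and $J$. The definition of $\gamma_p(v)$ can be inverted:
\begin{equation}\label{eq:invert}
g(p^v)=\gamma_p(v)-\frac{\overline{\psi(p)}}p\gamma_p(v+1),\qquad v\ge0.
\end{equation}
For $v=0$, this shows that $\gamma_p(0)$ and $\gamma_p(1)$ do not both vanish, so the factors with $p\le p_0$ are bounded below independently of $J$. Letting $z$ and $J$ tend to infinity, we get
\[ \sum_p\sum_{v=1}^\infty|\gamma_p(v)|^2p^{-2\alpha v}<\infty.\]
Since $p^{2\alpha-2}\le1$, another use of \eqref{eq:invert} gives
\begin{equation}\label{eq:eps}
\sum_p\varepsilon_p^2<\infty,\qquad\text{where}\quad\varepsilon_p^2:=\sum_{v=1}^\infty|g(p^v)|^2p^{-2\alpha v}.
\end{equation}
The sum in \eqref{eq:H2} equals $\prod_p(1+\varepsilon_p^2)$, and so Lemma~\ref{lem:H2} is proved.

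\subsection{The zeros and poles}
We turn to part (ii) of Theorem~\ref{thm:main}. Put $\sigma_1:=\alpha+1/2>0$. By \eqref{eq:Gp}, each factor $G_p(s)$ is analytic and zero-free in $\Real s>0$. The Cauchy--Schwarz inequality gives $|G_p(s)-1|\le\sqrt2\,\varepsilon_p\,p^{\alpha-\sigma}$ for $\sigma\ge\sigma_1$. Hence, by \eqref{eq:eps},
\[ \sum_p|G_p(s)-1|\ll\Big(\sum_pp^{-1-2(\sigma-\sigma_1)}\Big)^{1/2},\qquad\sigma>\sigma_1.\]
So $G(s)$ is analytic and zero-free in $\Real s>\sigma_1$. On the boundary line, we argue as in the proof of \cite[Thm.~2.1]{Se}. If $\Real s_1=\sigma_1$, then the last bound shows that
\[ \big|\log|G(s_1+\eta)|\big|\ll\big(\log(1/\eta)\big)^{1/2},\qquad\eta\searrow0.\]
The function $G(s)$ is meromorphic at $s_1$, and a zero or a pole there would make the left-hand side $\gg\log(1/\eta)$. This completes the proof of Theorem~\ref{thm:main}.

\section{Proof of Theorem~\ref{thm:count}}\label{sec:count}

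\subsection{From the number of $w_0$-points to growth}
The Euler product plays no role in the following lemma.

\begin{lemma}\label{lem:growth}
On the assumptions of Theorem~\ref{thm:count}, there are constants $c,C\ge2$ such that
\begin{equation}\label{eq:growth}
F(s)\ll(C|s|)^{c-\sigma}\qquad\text{for }\sigma\le c\text{ and }|s|\ge C.
\end{equation}
\end{lemma}

\begin{proof}
Let $b_0n_0^{-s}$ be the first nonzero term of the Dirichlet series $F(s)-w_0$. Then $D(s):=b_0^{-1}n_0^s(F(s)-w_0)$ tends uniformly to $1$ as $\sigma\to\infty$. Choose $c\ge2$ so that $|D(s)-1|\le1/2$ and $Q(s)\ne0$ for $\sigma\ge c-1$. Set
\[ f(z):=Q(z+c)D(z+c),\qquad\ell:=\deg Q.\]
This is an entire function of finite order, and $f(z)\ll(1+|z|)^\ell$ for $\Real z\ge0$. Its zeros $\rho=-b+i\gamma$ have $b>1$. Their number $n(r)$ in $|z|\le r$ is at most $\frac r\pi\log r+O(r)$ for $r\ge1$. By Hadamard's theorem,
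\[ f(z)=e^{P(z)}\prod_\rho\Big(1-\frac z\rho\Big)e^{z/\rho}\]
for a polynomial $P$. We have $(f'/f)'(x)=P''(x)-\sum_\rho(x-\rho)^{-2}$, and both the left-hand side and the sum tend to $0$ as $x\to+\infty$. Hence $P$ has degree at most $1$, and $f$ has order at most $1$.

Let $x\ge1$. In the following combination, the exponential factors cancel:
\[ \log\Big|\frac{f(-x)}{f(x)}\Big|+2x\Real\frac{f'(x)}{f(x)}=\sum_\rho\Big(\frac12\log\Big(1-\frac{4xb}{|x-\rho|^2}\Big)+\frac{2x(x+b)}{|x-\rho|^2}\Big).\]
Since $\log(1-v)\le-v$ and $|x-\rho|^2\ge x^2+|\rho|^2$, the sum is at most
\[ \sum_\rho\frac{2x^2}{x^2+|\rho|^2}=\int_1^\infty\frac{4x^2r\,n(r)}{(x^2+r^2)^2}dr\le\frac{4x\log x}\pi\int_0^\infty\frac{u^2\,du}{(1+u^2)^2}+O(x)=x\log x+O(x).\]
As $f'(x)/f(x)$ is bounded, we conclude that $f(-x)\ll x^\ell(C_2x)^x$ for some $C_2\ge1$.

Now let $z=-x+it$ with $x,t\ge0$, so that $1-iz=1+t+ix$, and consider
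\[ f(z)(1-z)^{-\ell}\exp\big(z\log(C_2(1-iz))\big).\]
The last factor has modulus $(C_2|1-iz|)^{-x}e^{-t\arg(1-iz)}$, where $0\le t\arg(1-iz)\le x$. The function is thus bounded on both sides of the quadrant and has order at most $1$ inside it. By the Phragm\'en--Lindel\"of principle, it is bounded. The quadrant $x\ge0$, $t\le0$ is treated in the same way, and we obtain
\[ f(z)\ll(1+|z|)^\ell\big(eC_2(1+|z|)\big)^{-\Real z},\qquad\Real z\le0.\]
Dividing by $Q(z+c)$ and returning to $F(s)$, we get \eqref{eq:growth}.
\end{proof}

\subsection{From growth to mean squares}
Fix $\alpha\le0$. By Lemma~\ref{lem:growth}, $F(s)$ has polynomial growth in $\Real s\ge\alpha$. We now verify \eqref{eq:msm}. On the line $\Real s=\alpha$ itself, \eqref{eq:growth} is too weak by a power of $T$, so we use it far to the left.

Let $T$ be large, and let $s=\alpha+it$ with $T\le|t|\le2T$. Put $\mathcal L:=\log T$ and $Y:=3Ce^{c-\alpha}T$. By Mellin inversion,
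\begin{equation}\label{eq:smooth}
\sum_{n=1}^\infty\frac{a(n)}{n^s}V\Big(\frac nY\Big)=\frac1{2\pi i}\int_{\Real w=2-\alpha}F(s+w)Y^we^{w^2/\mathcal L^2}\frac{dw}w,
\end{equation}
where
\[ V(y):=\frac1{\sqrt\pi}\int_{\frac12\mathcal L\log y}^\infty e^{-v^2}dv.\]
We move the line of integration to $\Real w=-\mathcal L$. The residue at $w=0$ is $F(s)$. The finitely many other poles have $|\Imag w|\ge T/2$ and contribute $O(1)$, because of the Gaussian factor. For $w=-\mathcal L+iv$, we have $C\le|s+w|\le3Te^{|v|/T}$. So by \eqref{eq:growth}, the new integral is
\[ \ll(3CT)^{c-\alpha}\Big(\frac{3CT}Y\Big)^{\mathcal L}\frac1{\mathcal L}\int_{-\infty}^\infty\exp\Big(\frac{(c-\alpha+\mathcal L)|v|}T-\frac{v^2}{\mathcal L^2}\Big)dv\ll1,\]
since $(3CT/Y)^{\mathcal L}=T^{\alpha-c}$. We have $0\le V\le1$, and $V(y)\le y^{-\mathcal L^2/4}$ for $y\ge e$. The terms of \eqref{eq:smooth} with $n>eY$ therefore contribute $O(1)$, whence
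\[ F(\alpha+it)=\sum_{n\le eY}a(n)V(n/Y)n^{-\alpha-it}+O(1).\]
The mean value theorem for Dirichlet polynomials \cite{MV} and \eqref{eq:asize} now give
\[ \int_{T\le|t|\le2T}|F(\alpha+it)|^2dt\ll T+T\sum_{n\le eY}|a(n)|^2n^{-2\alpha}\ll T^{2-2\alpha}m(T).\]

\subsection{Identification of the Euler factors}
By Lemma~\ref{lem:short}(a), $F(s)$ has property $(\mathrm S_\alpha)$ for every $\alpha\le0$. We take $\psi$ and $\tau$ from Lemma~\ref{lem:char}. Then \eqref{eq:H2} holds for every $\alpha\le0$, by Lemma~\ref{lem:H2}. For each $p$, the rational function
\[ \sum_{v=0}^\infty g(p^v)w^v=\frac{1-\psi(p)p^{i\tau}w}{\prod_{j=1}^k(1-\chi_j(p)w)}\]
is consequently entire. So either the denominator equals the numerator, or else $\psi(p)\ne0$ and the denominator equals $1$. In the second case $|g(p)|=1$, and \eqref{eq:H2} with $\alpha=0$ shows that this happens for only finitely many $p$. Thus $F(s)$ arises from $L(s-i\tau,\psi)$ by deleting finitely many Euler factors. It is therefore the translate of the $L$-function of a character induced by $\psi$, and Theorem~\ref{thm:count} is proved.

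\section{Proof of Theorem~\ref{thm:sharp}}\label{sec:sharp}

\subsection{Construction and analytic continuation}
Put $\sigma_0:=\beta-1/2$ and $\eta:=\min(\sigma_0,1-\beta)>0$. Choose an integer $K\ge2/\eta$, a prime $q>K$, and a character $\psi$ modulo $q$ of order $q-1$. We set $\chi(q):=1$ and define $\chi(p)$ by \eqref{eq:blaschke} for $p\ne q$. With the abbreviations
\[ z:=\psi(p),\qquad u:=p^{\rho-1},\qquad w:=p^{-s},\]
this reads $\chi(p)=(z-u)/(1-\overline uz)$. It is a unimodular number, since $|z|=1$ and $|u|<1$.

Write $\zeta_\chi(s)=L(s,\psi)G(s)$, so that $G_p(s)=(1-zw)/(1-\chi(p)w)$. For $\sigma\ge\sigma_0$, we have $|u|,|w|\le p^{-\eta}$. If $p>q$ and $p^{-\eta}\le1/4$, then
\[ \log G_p(s)=\sum_{j=1}^\infty\frac{\chi(p)^j-z^j}jw^j=\sum_{j=1}^\infty\ \sum_{\substack{0\le\mu\le j,\ \nu\ge0\\ \mu+\nu\ge1}}\frac1j\binom j\mu\binom{j+\nu-1}\nu(-u)^\mu\,\overline u^{\,\nu}z^{j-\mu+\nu}w^j.\]
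The series converges absolutely when $|u|=|w|=1/4$. The exponent of $z$ is nonnegative, and it vanishes only when $\mu=j$ and $\nu=0$. The terms in which it vanishes add up to $-\log(1+uw)$. Of the other terms, those with $j+\mu+\nu\ge K$ contribute $O(p^{-K\eta})=O(p^{-2})$ in total. Each of the finitely many that remain is a constant multiple of $\xi(p)p^{-s'}$, where
\[ \xi:=\psi^{j-\mu+\nu}\qquad\text{and}\qquad s':=js+\mu(1-\rho)+\nu(1-\overline\rho).\]
Here $\xi$ is nonprincipal because $1\le j-\mu+\nu<K\le q-1$. Moreover,
\[ \Real s'\ge\sigma+1-\beta=1/2+(\sigma-\sigma_0).\]

On GRH, $\log L(s',\xi)$ is analytic in $\Real s'>1/2$. By Littlewood's bound \cite[Thm.~5.19]{IK}, it is $o(\log|\Imag s'|)$ as $|\Imag s'|\to\infty$, uniformly in $\Real s'\ge1/2+\delta$ for each $\delta>0$. The same two statements then hold for $\sum_p\xi(p)p^{-s'}$. For each of the finitely many primes left out above, $(1+uw)G_p(s)$ has a bounded analytic logarithm in $\sigma\ge\sigma_0$. Summing over $p$, we obtain
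\begin{equation}\label{eq:Gex}
G(s)=e^{R(s)}\prod_p\big(1+p^{\rho-1-s}\big)^{-1}=e^{R(s)}\,\frac{\zeta(2s+2-2\rho)}{\zeta(s+1-\rho)}
\end{equation}
for $\sigma>1$. Here $R(s)$ is analytic in $\sigma>\sigma_0$, and $R(s)=o(\log|t|)$ uniformly in $\sigma\ge\sigma_0+\delta$.

For $\sigma>\sigma_0$, we have $\Real(s+1-\rho)>1/2$. On GRH, \eqref{eq:Gex} therefore continues $G(s)$ analytically to this half-plane, where its only zero is a simple zero at $\rho$. This proves (i). We also see that $G(s)\ll(1+|t|)^\varepsilon$ in $\sigma\ge\sigma_0+\delta$ for all $\delta,\varepsilon>0$. Hence $\zeta_\chi(s)$ has polynomial growth in these half-planes, and it inherits the Lindel\"of hypothesis from $L(s,\psi)$.

\subsection{Computation of mean squares}
Let $D(s)=\sum b(n)n^{-s}$ be a Dirichlet series that continues analytically to $\sigma>\sigma_2$ and is $O((1+|t|)^\varepsilon)$ in $\sigma\ge\sigma_2+\delta$ for all $\delta,\varepsilon>0$. Suppose also that $\sum|b(n)|^2n^{-2\sigma}<\infty$ for $\sigma>\sigma_2$. It is classical that $D(s)$ then has a bounded mean square on each line $\sigma>\sigma_2$. Indeed, moving the contour in the integral of $D(s+w)\Gamma(w)T^w$ slightly to the left of $w=0$, we get
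\[ D(s)=\sum_{n=1}^\infty b(n)n^{-s}e^{-n/T}+O(1),\qquad|t|\le T,\]
and the mean value theorem \cite{MV} applies.

This remark applies to $L(s,\psi)^2$ with $\sigma_2=1/2$. It applies also to $G(s)^2$ with $\sigma_2=\sigma_0$. Indeed, the coefficients of $G(s)$ satisfy $|g(p^v)|=|\chi(p)-\psi(p)|\ll p^{\beta-1}$ for $v\ge1$, so that $(g*g)(p^v)\ll v\,p^{\beta-1}$. Thus $L(s,\psi)$ has bounded fourth moments on the lines $\sigma>1/2$, and $G(s)$ has bounded fourth moments on the lines $\sigma>\sigma_0$.

Let $\sigma_0<\alpha<1/2$. The functional equation of $L(s,\psi)$ gives
\[ |\zeta_\chi(\alpha+it)|\ll|t|^{1/2-\alpha}\,|L(1-\alpha+it,\psi)|\,|G(\alpha+it)|,\qquad|t|\ge1,\]
and \eqref{eq:ms} follows from the Cauchy--Schwarz inequality. This proves (ii). In the same way, $\zeta_\chi(s)$ has a bounded mean square on every line $\sigma>1/2$. A Helson zeta function that is analytic, of polynomial growth, and of bounded mean square to the right of the critical line is universal, by \cite[Thm.~3.1]{Se}. This completes the proof of (iii).

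\end{document}
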